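\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\bM}{\mathbb M}
\newcommand{\bE}{\mathbb E}
\newcommand{\sC}{\mathscr C}
\newcommand{\sL}{\mathscr L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathsf F}
\newcommand{\hF}{\hat{\mathsf F}}
\newcommand{\tF}{\tilde{\mathsf F}}
\newcommand{\sD}{\mathsf D}
\newcommand{\fL}{\mathbf L}
\newcommand{\fQ}{\mathbf Q}
\newcommand{\rd}{\mathrm d}
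\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\triangleright}
\newcommand{\cost}{\operatorname{cost}}

\title{Block averaging approach to singular stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Duch's universality theorem for weakly non-linear parabolic SPDEs with fractional Laplacian, polynomial non-linearity and additive, possibly non-Gaussian, noise. At each scale we write the effective force as a superposition of elementary operators whose random coefficients depend on the noise in a bounded number of boxes. These boxes may be far apart, so the representation survives convolution with the long-range heat kernel. The stochastic estimates then reduce to a moment inequality for sums of independent variables, and one contraction solves the initial value problem. The proof needs no cumulants, no diagrams, no auxiliary mollification of the noise and no second flow for the initial data. It also removes a restriction on the order of the Laplacian.

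\medskip\noindent{\it\small MSC classification: 60H17, 81T17}
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the limit $\nu\searrow0$ of the solutions of
\begin{equation}\label{eq:spde}
 \fQ\Phi_\nu=F_\nu[\Phi_\nu],\qquad
 F_\nu[\varphi]:=\Xi_\nu+\sum_{i=1}^{i_\flat}\sum_{m=0}^{m_\flat}\sum_a
 \lambda^i f_\nu^{i,m,a}\,\partial^{a_1}\varphi\cdots\partial^{a_m}\varphi
\end{equation}
on $\bR_+\times\bT$. This is the macroscopic form of the weakly non-linear models studied by Duch \cite{Duch}. The setting is as follows.
\begin{itemize}
\item $\bT=(\bR/2\pi\mathbb Z)^d$ and $\fQ=\partial_t+(-\Delta)^{\sigma/2}$ with $\sigma\in(0,d)$. We write $x=(t,\bar x)$ and regard functions on $\bH:=\bR\times\bT$ as periodic functions on $\bM:=\bR\times\bR^d$.
\item $\Xi_\nu$, $\nu\in(0,1]$, is a smooth approximation of the white noise $\Xi_0$ on $\bH$, with correlation length $[\nu]:=\nu^{1/\sigma}$.
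\item $a=(a_1,\dots,a_m)$ runs over lists of spatial multi-indices with $|a_j|<\sigma$. The numbers $f_\nu^{i,m,a}$ are symmetric in $a_1,\dots,a_m$, and $\lambda\in\bR$ is arbitrary.
\end{itemize}

\begin{dfn}
Let $D:=d+\sigma$ and $\dim\Phi:=(d-\sigma)/2$. Fix a number $\dim\lambda>0$ and put
\[
 \varrho(i,m):=-D/2+i\dim\lambda+m\dim\Phi .
\]
A triple $(i,m,a)$ with $i\ge1$ is \emph{relevant} if $\varrho(i,m)+|a|\le0$, where $|a|=\sum_j|a_j|$, and \emph{irrelevant} otherwise. We take $i_\flat,m_\flat$ so large that all relevant triples occur in \eqref{eq:spde}. The largest $i\ge0$ with $\varrho(i,0)+\sigma\le0$ is denoted by $i_\tr$.
\end{dfn}

Let $G$ be the heat kernel of $\fQ$ on $\bM$. Fix a smooth function $\chi$ supported in $(1,\infty)$ and equal to $1$ near $[2,\infty)$. Put $G_\mu(x):=\chi(t/\mu)G(x)$ and $G_0:=G$. The \emph{effective force} is the formal power series in $\lambda$ that solves
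\begin{equation}\label{eq:eff}
 F_{\nu,\mu}[\varphi]=F_\nu\big[\varphi+(G-G_\mu)*F_{\nu,\mu}[\varphi]\big].
\end{equation}
Since $F_\nu[\varphi]=\Xi_\nu+O(\lambda)$, it is determined order by order. We write
$F_{\nu,\mu}[\varphi]=\sum_{i,m}\lambda^iF^{i,m}_{\nu,\mu}(\varphi,\dots,\varphi)$, where $F^{i,m}_{\nu,\mu}$ is symmetric, $m$-linear, and zero for $m>im_\flat$. The relevant coefficients are fixed by the \emph{renormalization conditions}
\begin{equation}\label{eq:ren}
 \bE\,F^{i,m}_{\nu,1}\big((-\bar x)^{a_1},\dots,(-\bar x)^{a_m}\big)(0)=\mathfrak f^{i,m,a}_\nu,
 \qquad (i,m,a)\text{ relevant}.
\end{equation}
The initial data is $\Phi_\nu(0)=\Phi_\nu^\tr(0)+\phi_\nu^\reg$, where $\phi^\reg_\nu$ is given and
\begin{equation}\label{eq:rough}
 \Phi^\tr_\nu:=(G-G_1)*f_\nu^\tr,\qquad f^\tr_\nu:=\sum_{i\le i_\tr}\lambda^iF^{i,0}_{\nu,1}.
\end{equation}
Here is the result in informal terms. Theorem~\ref{thm:main} is the precise version.

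\begin{thm}
Suppose that the parameters $\mathfrak f_\nu^{i,m,a}$ and the data $\phi_\nu^\reg$ converge, and that the irrelevant coefficients have their natural size. Then $\Phi_\nu$ converges up to an explosion time. The limit is a function of $\Xi_0$ and $\phi_0^\reg$, and this function depends only on the numbers $\mathfrak f_0^{i,m,a}$.
\end{thm}

The theorem is due to Duch, and the contribution of this paper is the proof. Sec.~\ref{sec:technique} explains the idea, and Sec.~\ref{sec:result} states the result and discusses earlier work. Secs.~\ref{sec:kernels}--\ref{sec:gains} set up an elementary calculus of random multi-linear operators. Sec.~\ref{sec:force} uses it to bound the effective force, and Sec.~\ref{sec:prob} deduces convergence. Sec.~\ref{sec:det} solves the initial value problem.

\section{Technique of the proof}\label{sec:technique}

\subsection{Renormalization problem}

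We look at the effective force only at the scales $\mu_n=2^{-n}$, which correspond to the lengths $\ell_n=\mu_n^{1/\sigma}$. The increment $\Delta_k$ of its $(i,m)$ coefficient at step $k$ is a polynomial in coefficients treated earlier, and has size $\ell_k^{\varrho(i,m)}$. If $\varrho(i,m)\le0$, these sizes are not summable. Seen from a coarser length $\ell_n$, however, $\Delta_k$ splits into three parts. The fluctuation $\Delta_k-\bE\Delta_k$ is averaged over $(\ell_n/\ell_k)^D$ boxes and should gain a factor $(\ell_k/\ell_n)^{D/2}$. The mean minus its local part gains by Taylor's formula. The local part is taken care of by \eqref{eq:ren}. Both gains suffice because $\dim\lambda>0$.

The difficulty lies in the first gain. For general $\sigma$ the kernel $G$ has polynomial tails, so $\Delta_k$ has no finite range of dependence. But $\Delta_k$ is an integral of products, and each product depends on the noise in a bounded \emph{number} of boxes of size $\ell_k$. Wherever these boxes lie, a translate of the product is dependent on only boundedly many of its other lattice translates, which gives the square-root gain. Moreover, the average of such a product over a box of size $\ell_n$ depends on a bounded number of boxes of size $\ell_n$. The property therefore reproduces itself, and the induction closes.

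This argument represents the effective force by a series over scales that converges uniformly in $\nu$. Convergence as $\nu\searrow0$ and universality follow term by term.

\subsection{Initial value problem}

We subtract the rough part \eqref{eq:rough}, truncate the effective force at a finite order, and switch it off for $t\lesssim\mu_n$. The resulting functionals satisfy the recursion between consecutive scales up to two errors. The truncation error is small, and the other error is confined to a time interval of length $O(\mu_n)$. Both are bounded by a positive power of $\mu_n$ times one integrable function of time. A single contraction then absorbs them.

\section{Statement of the result}\label{sec:result}

\subsection{Assumptions}

For a space-time multi-index $b=(\mathring b,\bar b)$ let $[b]:=\sigma\mathring b+|\bar b|$. The distance on $\bH$ is $|t-t'|^{1/\sigma}\vee|\bar x-\bar x'|_\infty$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Constants implied by $\lesssim$ never depend on $\nu$ or on the scale indices, unless this is indicated.

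For $\beta<0$ let $\sC^\beta(\bT)$ be the closure of the smooth functions in the Besov space $B^\beta_{\infty,\infty}(\bT)$. For $\gamma>0$ let $\cC^\gamma(\bT)$ be their completion under $\|(1+(-\Delta)^{\gamma/2})\phi\|_\infty$. For $\alpha<0$ let $\sC^\alpha(\bH)$ be the completion of $C^\infty(\bH)$ under the seminorms
\[
 \sup_{\mu\in(0,1]}[\mu]^{-\alpha}\|\mathcal K_\mu(\zeta f)\|_\infty,\qquad
 \mathcal K_\mu:=\big((1+\mu\partial_t)(1-[\mu]^2\Delta)\big)^{-\lceil-\alpha\rceil},
\]
where $\zeta\in C_c^\infty(\bR)$ is a function of time.

\begin{ass}\label{ass:noise}
The field $\Xi_\nu\in C^\infty(\bH)$ is stationary and centered, and:
\begin{enumerate}[label=(\Alph*)]
\item $\|\partial^b\Xi_\nu(0)\|_p\lesssim[\nu]^{-D/2-[b]}$ for $|b|\le1$ and every $p<\infty$;
\item its restrictions to two compact sets at distance at least $[\nu]$ are independent;
\item $\int_\bH\bE\,\Xi_\nu(0)\Xi_\nu(x)\,\rd x\to1$ as $\nu\searrow0$.
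\end{enumerate}
\end{ass}

\begin{ass}\label{ass:init}
A number $\dim\phi$ is fixed with $0<\dim\phi<\dim\lambda$ and $\dim\phi\le\dim\Phi$. The fields $\phi^\reg_\nu$ are smooth, and $\sup_{\bar x}\|\partial^a\phi^\reg_\nu(\bar x)\|_p\lesssim[\nu]^{-\dim\phi-|a|}$ for $|a|\le\lceil\sigma\rceil$ and $p<\infty$. For every $\beta<-\dim\phi$ they converge in law in $\sC^\beta(\bT)$ to $\phi_0^\reg$. Either $\phi^\reg_\nu$ is independent of $\Xi_\nu$, or $(\Xi_\nu,\phi_\nu^\reg)$ converges in law to $(\Xi_0,\phi_0^\reg)$ in $\mathscr D'(\bH)\times\sC^\beta(\bT)$.
\end{ass}

\begin{ass}\label{ass:force}
The irrelevant coefficients satisfy $|f_\nu^{i,m,a}|\lesssim[\nu]^{\varrho(i,m)+|a|-\eta}$ for every $\eta>0$. The relevant ones are such that \eqref{eq:ren} holds, where the $\mathfrak f_\nu^{i,m,a}$ are bounded and converge to $\mathfrak f_0^{i,m,a}$.
\end{ass}

\begin{rem}
These hypotheses follow from those of \cite[Sec.~3.1]{Duch} by rescaling. There, more derivatives are controlled. In place of (C), the microscopic noise is assumed to be close in $L^2(\Omega)$ to a field whose covariance has integral one. This implies (C), because the microscopic covariances are uniformly bounded and supported in the unit ball. The further hypothesis of \cite{Duch}, that $\lceil\sigma\rceil-1>\sigma-2\dim\lambda$ when $\sigma\notin2\mathbb N$, is not needed here.
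\end{rem}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:noise}--\ref{ass:force} hold, let $\varepsilon>0$ be small enough, and put
\[
 \alpha:=-\dim\Phi-\varepsilon,\qquad\beta:=-\dim\phi-\varepsilon,\qquad\gamma:=\sigma-\varepsilon .
\]
There are a coupling of the pairs $(\Xi_\nu,\phi_\nu^\reg)$, stopping times $\breve T_\nu\in(0,\infty]$ and processes $\breve\Phi_\nu$, all indexed by $\nu\in[0,1]$, and a process $\Phi_0^\tr$, with the following properties.
\begin{enumerate}[label=(\Alph*)]
\item For $\nu>0$ the process $\Phi_\nu^\tr\in C(\bR,\cC^\gamma(\bT))$ is stationary, and $\Phi_\nu^\tr+\breve\Phi_\nu$ is the unique mild solution of \eqref{eq:spde} in $C([0,\breve T_\nu),\cC^\gamma(\bT))$ with initial data $\Phi_\nu^\tr(0)+\phi_\nu^\reg$. If $\breve T_\nu<\infty$, then $\|\breve\Phi_\nu(t)\|_{\cC^\gamma}\to\infty$ as $t\nearrow\breve T_\nu$.
\item The process $\Phi_0^\tr\in\sC^\alpha(\bH)$ is stationary. It is a measurable function of $\Xi_0$, and this function is determined by the parameters $\mathfrak f_0^{i,m,a}$.
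\item $\Phi_\nu^\tr\to\Phi_0^\tr$ in $\sC^\alpha(\bH)$ as $\nu\searrow0$.
\item $\breve\Phi_0\in C([0,\breve T_0),\sC^\beta(\bT))$. If $\breve T_0<\infty$, then $\|\breve\Phi_0(t)\|_{\sC^\beta}\to\infty$ as $t\nearrow\breve T_0$. The pair $(\breve T_0,\breve\Phi_0)$ is a measurable function of $(\Xi_0,\phi_0^\reg)$, and this function is determined by the parameters $\mathfrak f_0^{i,m,a}$.
\item If $T<\breve T_0$, then $T<\breve T_\nu$ for all small $\nu$, and $\breve\Phi_\nu\to\breve\Phi_0$ in $C([0,T],\sC^\beta(\bT))$.
\end{enumerate}
Parts (C) and (E) hold almost surely, and hence in probability.
\end{thm}

\begin{proof}
Part (A) is Lemma~\ref{lem:classical}. Parts (B) and (C) are contained in Theorem~\ref{thm:prob}. Parts (D) and (E) are proved in Sec.~\ref{sec:maximal}.
\end{proof}

\begin{rem}
We use no result of \cite{Duch}, but we keep several of its ideas. These are the effective force and its power counting, the order of the induction, the Taylor expansion of expectations, and the observation that the layer near $t=0$ is harmless because it is thin. The subtraction of $\Phi^\tr_\nu$ is also taken from there and goes back to \cite{DPD,BCCH}. The following steps of \cite{Duch} disappear:
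\begin{itemize}
\item the flow equation for joint cumulants, and the separate two-parameter flow that controls them below the correlation length;
\item the auxiliary mollification of the noise and the diagonal argument;
\item the construction of an effective force that depends on the initial data, and the summation of its perturbation series.
\end{itemize}
\end{rem}

\begin{rem}
The discrete recursion for the effective force is Kupiainen's \cite{Kup}. See \cite{FG} for a hierarchical model, and \cite{Fer} for a critical equation treated with cumulants. The idea of truncating the effective force and solving for a remainder comes from \cite{DGR}; see also \cite{CF} and the lecture notes \cite{Notes}. The notes give the simplest version of the flow equation method that we know. They are written for a cubic elliptic equation with Gaussian noise, and they rely on the cumulant flow. The system \eqref{eq:system} below is a discrete relative of the effective equation used in these works. The paper \cite{DGR} also treats the fractional $\Phi^4_3$ model in the whole subcritical regime.
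\end{rem}

\begin{rem}
In regularity structures \cite{Hai}, general stochastic estimates are obtained from diagrams \cite{CH} or from a spectral gap inequality \cite{LOTT,HS}. Such an inequality is not among our hypotheses. Weak universality for long-range correlated noise is proved in that framework in \cite{GT}. Gaining a square root from independent blocks at each scale is a familiar device, for instance in homogenization \cite{AKM}, and the coloring in Lemma~\ref{lem:moment} is standard \cite{Janson}. The ingredient we have not found in earlier work is the class of expansions in Definition~\ref{dfn:exp}, which makes this device applicable to the effective force.
\end{rem}

\section{Kernels}\label{sec:kernels}

Fix $s$ with $0\vee(\sigma-\dim\lambda)<s<\sigma$. Since $\varrho(i,1)=i\dim\lambda-\sigma$, we have
\begin{equation}\label{eq:subcrit}
 \varrho(i,m)>-D/2\quad\text{for }i\ge1,\qquad\qquad \varrho(i,m)>-s\quad\text{for }i,m\ge1 .
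\end{equation}

\begin{dfn}
Let $\mu_n:=2^{-n}$, $\ell_n:=[\mu_n]$, $B_n:=[0,\mu_n]\times[0,\ell_n]^d$ and $\partial_n^b:=\ell_n^{[b]}\partial^b$. Define $N=N(\nu)$ by $\mu_{N+1}<\nu\le\mu_N$. For $\nu=0$ let $N=\infty$ and $\mu_N=0$. The integers $0\le n\le N+1$ are called \emph{levels}. Put
\[
 \Gamma_n:=G_{\mu_{n+1}}-G_{\mu_n}\quad(n<N),\qquad\Gamma_N:=G-G_{\mu_N},
\]
so that $\sum_{k=n}^N\Gamma_k=G-G_{\mu_n}$.
\end{dfn}

The kernel $\Gamma_N$ is not smooth, so fewer derivatives are allowed at the last two levels.

\begin{dfn}
Let $r\ge\sigma$ be an integer. At a level $n<N$, every multi-index with $|b|\le r$ is called both \emph{inner} and \emph{outer}. At the levels $N$ and $N+1$, the inner multi-indices are the spatial ones with $|b|<\sigma$, and the only outer one is $0$.
\end{dfn}

\begin{lem}\label{lem:kernel}
Let $n\le N$ and let $b$ be the sum of an inner and an outer multi-index of level $n$. Then
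\[
 \int(1+|\bar x|/\ell_n)^s\,|\partial_n^b\Gamma_n(t,\bar x)|\,\rd\bar x\lesssim\gamma_n(t).
\]
Here $\gamma_n:=1_{(0,2\mu_n]}$ for $n<N$, and $\gamma_N(t):=(t/\mu_N)^{-(\lceil\sigma\rceil-1)/\sigma}1_{(0,2\mu_N]}(t)$. In both cases $\int\gamma_n\lesssim\mu_n$.
\end{lem}

\begin{proof}
For any $b$, the Fourier transform of $(\partial^bG)(1,\cdot)$ is a multiple of $p^{\bar b}|p|^{\sigma\mathring b}e^{-|p|^\sigma}$. A dyadic partition of unity writes it as a Schwartz function plus $\sum_{j\ge0}2^{-j\sigma}g_j(2^jp)$, with $(g_j)$ bounded in $C_c^\infty$. The $j$-th term contributes $O(2^{-j(\sigma-s)})$ to the $L^1$ norm with weight $(1+|\bar x|)^s$. By scaling,
\[
 \int(1+|\bar x|/[t])^s|\partial^bG(t,\bar x)|\,\rd\bar x\lesssim[t]^{-[b]},\qquad t>0.
\]
It remains to note that $\Gamma_n$ is supported in $\mu_n/2\le t\le2\mu_n$ for $n<N$, and that no time derivative falls on $\Gamma_N$.
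\end{proof}

\begin{lem}\label{lem:delta}
There are functions $K_n^b$ with $|K_n^b|\le\ell_n^{-D}1_{B_n}$ such that every continuous $X$ satisfies
\[
 X=\sum_{b\in\{0,1\}^{1+d}}\partial_n^b(K^b_n*X).
\]
\end{lem}

\begin{proof}
On the line, $\delta_0=1_{[0,1]}+\partial_y\big((1-y)1_{[0,1]}\big)$. Take the tensor product and rescale.
\end{proof}

\section{Operators and their expansions}\label{sec:operators}

An \emph{operator} is an $m$-linear map from functions on $\bM$ to distributions on $\bM$. For $m=0$ it is a distribution. At level $n$ the arguments are functions, not necessarily periodic, whose inner derivatives are continuous and bounded on the strips $J\times\bR^d$. The letter $J$ always stands for a bounded open interval. The basic operation is
\[
 (V\circ_nV')(\varphi'_1,\dots,\varphi'_{m'},\varphi_2,\dots,\varphi_m):=V\big(\Gamma_n*V'(\varphi_1',\dots,\varphi'_{m'}),\varphi_2,\dots,\varphi_m\big).
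\]
The operator bounds and expansions defined below remain valid when $r$ is increased. We increase $r$ finitely many times, independently of $\nu$, of the level and of the moment exponent, and usually without comment.

\subsection{Pathwise norms}

\begin{dfn}
For a function $\varphi$ put
\[
 \|\varphi\|_n(t):=\max_{b\text{ inner}}\ \sup_{t-r\mu_n\le t'\le t}\|\partial_n^b\varphi(t',\cdot)\|_\infty .
\]
For a distribution $g$ and a locally integrable function $w\ge0$ of time, we write $g\prec_nw$ if
\[
 |\langle g,\psi\rangle|\le\int w(t)\max_{b\text{ outer}}\|\partial_n^b\psi(t,\cdot)\|_{L^1(\bR^d)}\,\rd t
\]
for all test functions $\psi$. We say that this holds \emph{on $J$} if it holds for $\psi$ supported in $J\times\bR^d$. Let $|V|_{n,J}$ be the least $C$ such that
\[
 V(\varphi_1,\dots,\varphi_m)\prec_nC\prod_j\|\varphi_j\|_n\quad\text{on }J
\]
for all arguments. These seminorms define a Fr\'echet space $\sL_n^m$. For $n<N$ it does not depend on $\nu$.
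\end{dfn}

By multi-linearity, the output of $V\in\sL_n^m$ near time $t$ depends only on the inputs near $[t-r\mu_n,t]$. We call this property \emph{finite memory}. The Leibniz rule shows that the relation $\prec_n$ is stable, up to a constant, under multiplication by $\chi(t/\mu)$ when $\mu\ge\mu_n$. For $n\ge N$ the relation simply means $|g(t,\bar x)|\le w(t)$ almost everywhere.

\begin{lem}\label{lem:path}
\begin{enumerate}[label=(\Alph*)]
\item If $k\ge n$, then $\|\varphi\|_k\le\|\varphi\|_n$, the relation $g\prec_kw$ implies $g\prec_nw$, and $|V|_{n,J}\le|V|_{k,J}$.
\item If $g\prec_nw$ and $n\le N$, then $\|\Gamma_n*g\|_n(t)\lesssim\sup_{t-r\mu_n\le t'\le t}(\gamma_n*w)(t')$.
\item $|V\circ_nV'|_{n,J}\lesssim\mu_n|V|_{n,J}|V'|_{n,J-[0,r+2]}$, with $r$ replaced by $2r+2$ on the left.
\end{enumerate}
\end{lem}

\begin{proof}
Part (A) follows from the definitions. For (B), test $g$ against $(\partial_n^b\Gamma_n)(x-\cdot)$ and use Lemma~\ref{lem:kernel}. Part (C) follows from (B) and $\int\gamma_n\lesssim\mu_n$.
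\end{proof}

\subsection{Expansions}

\begin{dfn}\label{dfn:exp}
Let $\nu>0$. An \emph{atom} of level $n$ is a continuous random field of the form $X(x)=\mathcal X(\Xi_\nu(x+\cdot))$, where $\mathcal X$ is a Borel function of the restriction of the noise to a union of at most $r$ translates of $B_n$. The positions of the translates are deterministic and otherwise arbitrary. Atoms are stationary and periodic, and we put $\|X\|_p:=\|X(0)\|_p$.

A \emph{monomial} of level $n$ is an operator
\begin{equation}\label{eq:monomial}
 M(\varphi_1,\dots,\varphi_m)=\partial_n^{b_0}\Big(X\prod_{j=1}^m(\partial_n^{b_j}\varphi_j)(\cdot-z_j)\Big),
\end{equation}
where $X$ is an atom of level $n$, $b_0$ is outer, $b_1,\dots,b_m$ are inner, and $z_j\in[0,r\mu_n]\times\bR^d$. Its cost is
\[
 \cost_p(M):=\|X\|_p\,(1+|\bar z|/\ell_n)^s,\qquad|\bar z|:=\max_j|\bar z_j|,
\]
with $|\bar z|=0$ if $m=0$. An \emph{expansion} of level $n$ of a random operator $V$ is a representation $V=\int M_\xi\,\rd\xi$ by a measurable family of such monomials, indexed by a $\sigma$-finite measure space. Its cost is $\int\cost_p(M_\xi)\,\rd\xi$.

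For a family $V_n=V_{\nu,n}$ we write $V_n\in\cO(\rho)$ if, for some fixed $r$, each $V_n$ has an expansion of level $n$ whose cost is $\lesssim\ell_n^{\rho-\eta}$ for every $p<\infty$ and every $\eta>0$.
\end{dfn}

\begin{lem}\label{lem:exp}
\begin{enumerate}[label=(\Alph*)]
\item If $k\ge n$, a monomial of level $k$ is a monomial of level $n$, with no larger cost.
\item If $V_n\in\cO(\rho)$ and $V_n'\in\cO(\rho')$ for $n\le N$, then $V_n\circ_nV_n'\in\cO(\rho+\rho'+\sigma)$. The outer multi-indices of the new expansion are those of $V_n$.
\item If $n<N$ and $V$ has an expansion of level $n$, then $\||V|_{n,J}\|_p$ is at most $C_J\ell_n^{-D/p}$ times its cost.
\end{enumerate}
\end{lem}

\begin{proof}
For (A), use $B_k\subset B_n$ and absorb the factors $(\ell_k/\ell_n)^{[b_j]}\le1$ into the atom.

For (B), let $M,M'$ be monomials as in \eqref{eq:monomial}. In $M\circ_nM'$ the first factor of the product becomes
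\[
 \int(\partial_n^{b_1+b_0'}\Gamma_n)(y)\;X'(\cdot-z_1-y)\prod_j(\partial_n^{b_j'}\varphi'_j)(\cdot-z_1-y-z_j')\,\rd y .
\]
So $M\circ_nM'$ is an integral over $y$ of monomials with atom $X\,X'(\cdot-z_1-y)$. This atom involves at most $2r$ boxes, whatever $y$ is, and its norm is at most $\|X\|_{2p}\|X'\|_{2p}$. The weights are sub-multiplicative. By Lemma~\ref{lem:kernel} the total cost is $\lesssim\mu_n\cost_{2p}(M)\cost_{2p}(M')$, and $\mu_n=\ell_n^\sigma$.

For (C), test a monomial against $\psi$, substitute Lemma~\ref{lem:delta} for $X$, and move all derivatives onto $\psi$ and the $\varphi_j$. With $r$ increased by $d+1$, H\"older's inequality gives
\[
 |M|_{n,J}\lesssim\max_b\sup_{J\times\bT}|K_n^b*X|\le\ell_n^{-D/p}\|X\|_{L^p((J-[0,1])\times\bT)} .
\]
Conclude by stationarity and Minkowski's inequality.
\end{proof}

\section{Averaging and Taylor remainder}\label{sec:gains}

Lemma~\ref{lem:exp}~(A) moves an expansion to a coarser level at no extra cost. In two situations the cost decreases.

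\subsection{Fluctuations}

\begin{lem}\label{lem:moment}
Let $X$ be a centered atom of level $k\le N$ and let $\pi$ be a compactly supported signed measure on $\bH$. For $p\ge2$,
\[
 \Big\|\int X\,\rd\pi\Big\|_p\lesssim\Big(|\pi|(\bH)\,\sup_x|\pi|(x+B_k)\Big)^{1/2}\|X\|_p .
\]
The constant depends only on $p$, $r$ and $d$.
\end{lem}

\begin{proof}
Tile $\bH$ by congruent cells $c$ whose sides are between one half and one times those of $B_k$. Put $X_c:=\int_cX\,\rd\pi$, so that $\|X_c\|_p\le|\pi|(c)\|X\|_p$. The variable $X_c$ depends on the noise in the compact set $\bar c+A$, where $A=\bigcup_{l\le r}(x_l+B_k)$.

Join $c$ and $c'$ if $\bar c+A$ and $\bar c'+A$ are at distance less than $[\nu]$. As $[\nu]\le\ell_k$, this forces $c'$ to lie within a bounded number of cells from one of the $r^2$ sets $c+x_l-x_{l'}$. The graph therefore has degree $O(r^2)$, and it can be properly colored with $O(r^2)$ colors.

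By Assumption~\ref{ass:noise}~(B), each $X_c$ is independent of the family of all other variables of its color. The variables of one color are thus jointly independent. For independent centered variables, the Marcinkiewicz--Zygmund inequality gives $\|\sum_cX_c\|_p^2\le C_p\sum_c\|X_c\|_p^2$. Sum over the colors and use $\sum_c|\pi|(c)^2\le|\pi|(\bH)\sup_c|\pi|(c)$.
\end{proof}

The mean $\bE V$ of an operator is obtained from any expansion by replacing each atom by its expectation.

\begin{lem}\label{lem:average}
Let $n<k\le N$ and let $M$ be a monomial of level $k$. Then $M-\bE M$ has an expansion of level $n$ with cost $\lesssim(\ell_k/\ell_n)^{D/2}\cost_p(M)$.
\end{lem}

\begin{proof}
We may assume that the atom $X$ is centered. By Lemma~\ref{lem:delta}, $X=\sum_b\partial_n^bY_b$ with $Y_b:=K_n^b*X$. If $X(0)$ depends on the noise in $A$, then $Y_b(0)$ depends on the noise in $A-B_n$. This set is covered by $2^{d+1}r$ translates of $B_n$, so $Y_b$ is an atom of level $n$. Lemma~\ref{lem:moment} gives $\|Y_b\|_p\lesssim(\ell_k/\ell_n)^{D/2}\|X\|_p$.

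Insert this decomposition in \eqref{eq:monomial} and remove the derivatives from $Y_b$ by repeated use of $(\partial Y)Z=\partial(YZ)-Y\partial Z$. The result is a sum of boundedly many monomials of level $n$ whose atoms are bounded multiples of the $Y_b$.
\end{proof}

\subsection{Expectations}

\begin{dfn}
For a list $a$ of spatial multi-indices let $\sD^a(\varphi_1,\dots,\varphi_m):=\prod_j\partial^{a_j}\varphi_j$. For an operator $V$ with an expansion of finite cost and an integer $q<s$ put
\[
 c_a(V):=(\bE V)(\bar x^{a_1},\dots,\bar x^{a_m})(0),\qquad\fL_qV:=\sum_{|a|\le q}\frac{c_a(V)}{a!}\,\sD^a .
\]
The polynomials are understood as limits of $\zeta(\bar x/R)\bar x^{a_j}$ as $R\to\infty$, where $\zeta\in C_c^\infty$ equals $1$ on the unit ball. In particular, $\fL_q=0$ if $q<0$.
\end{dfn}

\begin{lem}\label{lem:taylor}
Let $M$ be a monomial of level $k$.
\begin{enumerate}[label=(\Alph*)]
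\item If $|a|<s$, then $|c_a(M)|\lesssim\ell_k^{|a|}\cost_1(M)$. Truncating the polynomials at radius $R\ge1$ changes $c_a(M)$ by at most $C_kR^{|a|-s}\cost_1(M)$.
\item If $m\ge1$, $0\le q<s$ and $n<k\le N$, then $\bE M-\fL_qM$ has an expansion of level $n$ with cost $\lesssim(\ell_k/\ell_n)^{s\wedge(q+1)}\cost_1(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
By linearity and the Leibniz rule we may assume that $X=1$ and $b_0=0$. Write $b=(b_1,\dots,b_m)$, $z=(z_1,\dots,z_m)$ and $\varphi=\varphi_1\otimes\dots\otimes\varphi_m$. Then $M$ evaluates $\ell_k^{[b]}\partial^b\varphi$ at $(x,\dots,x)-z$. Hence
\begin{equation}\label{eq:ca}
 c_a(M)=\ell_k^{|b|}\frac{a!}{(a-b)!}(-\bar z)^{a-b}
\end{equation}
if $b$ is spatial and $b\le a$, and $c_a(M)=0$ otherwise. So $|c_a(M)|\lesssim(\ell_k+|\bar z|)^{|a|}$. The truncation matters only if $|\bar z|\ge R$, and it then changes $c_a(M)$ by $O(|\bar z|^{|a|})\le O(R^{|a|-s}|\bar z|^s)$. This proves (A).

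For (B), put $y:=(\ell_k+|\bar z|)/\ell_n$ and $s':=s\wedge(q+1)$. Since $\cost_1(M)=(y\ell_n/\ell_k)^s$ and $y\ell_n/\ell_k\ge1$, it suffices to find an expansion with cost $\lesssim y^s+y^{s'}$.

If $y\ge1$, we treat the two terms separately. At level $n$, $M$ costs $\lesssim y^s$ and $\fL_qM$ costs $\lesssim y^q\le y^s$.

Let $y<1$, so that all weights of level $n$ below are bounded. If $b$ contains a time derivative or $|b|>q$, then $\fL_qM=0$ and $M$ costs $\lesssim y^{[b]}\le y^{s'}$. In the remaining case we first remove the time components of $z$ by the fundamental theorem of calculus. The error is an integral of monomials with one more time derivative, and it costs $\lesssim\mu_k/\mu_n\le y^\sigma$. Next we expand in $\bar z$ to order $q-|b|$. By \eqref{eq:ca} the Taylor polynomial is $\fL_qM$. The remainder is
\[
 \ell_k^{|b|}\sum_{|c|=q+1-|b|}\frac{|c|\,(-\bar z)^c}{c!}\int_0^1(1-\tau)^{|c|-1}\,
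 (\partial^{b+c}\varphi)\big((x,\dots,x)-(0,\tau\bar z)\big)\,\rd\tau ,
\]
and it costs $\lesssim y^{q+1}$.
\end{proof}

\section{Effective force at stationarity}\label{sec:force}

\subsection{Recursion}

By uniqueness of the solution of \eqref{eq:eff}, for $\mu'\le\mu$ we have
\begin{equation}\label{eq:semigroup}
 F_{\nu,\mu}[\varphi]=F_{\nu,\mu'}\big[\varphi+(G_{\mu'}-G_\mu)*F_{\nu,\mu}[\varphi]\big].
\end{equation}
Differentiation in $\mu$ at $\mu=\mu'$ gives the flow equation by which the effective force is defined in \cite{Duch}, so the two definitions agree. Put $\sF_n\equiv\sF_{\nu,n}:=F_{\nu,\mu_n}$ for $n\le N$, and $\sF_{N+1}:=F_\nu$. Then
\begin{equation}\label{eq:rec}
 \sF_n[\varphi]=\sF_{n+1}\big[\varphi+\Gamma_n*\sF_n[\varphi]\big],\qquad n\le N .
\end{equation}
Let $\Delta_n^{i,m}:=\sF_n^{i,m}-\sF_{n+1}^{i,m}$. By \eqref{eq:rec}, this is a fixed linear combination of symmetrizations of the operators
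\begin{equation}\label{eq:terms}
 \sF_{n+1}^{j,k}\big(\Gamma_n*\sF_n^{i_1,m_1},\dots,\Gamma_n*\sF_n^{i_l,m_l},\,\cdot\,,\dots,\,\cdot\,\big),
\end{equation}
where $1\le l\le k$, $i=j+i_1+\dots+i_l$ and $m=k-l+m_1+\dots+m_l$. Since $\sigma-D/2=-\dim\Phi$,
\begin{equation}\label{eq:count}
 \varrho(j,k)+\big(\varrho(i_1,m_1)+\sigma\big)+\dots+\big(\varrho(i_l,m_l)+\sigma\big)=\varrho(i,m).
\end{equation}

Say that $(j,k)$ \emph{precedes} $(i,m)$ if $j<i$, or if $j=i$ and $k>m$. The only coefficient of order $\lambda^0$ is $\sF_n^{0,0}=\Xi_\nu$. In a non-zero term \eqref{eq:terms} we therefore have $j\ge1$, so $i_1,\dots,i_l<i$. If $j=i$, then $m_1=\dots=m_l=0$ and $k>m$. Thus $\Delta_n^{i,m}$ involves only pairs that precede $(i,m)$. Finitely many of these have non-zero coefficients, and all inductions on $(i,m)$ follow this order.

\begin{rem}\label{rem:measurable}
This has two immediate consequences. The conditions \eqref{eq:ren} are triangular, so they determine the relevant coefficients from any symmetric choice of $\mathfrak f_\nu^{i,m,a}$. Also, by Lemma~\ref{lem:path}, $\sF_n^{i,m}\in\sL_n^m$ is a continuous function of $\Xi_\nu\in C(\bH)$. It is therefore measurable and has separable range.
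\end{rem}

\subsection{Uniform bounds}

\begin{thm}\label{thm:bounds}
For all $i,m$ we have $\sF_n^{i,m}\in\cO(\varrho(i,m))$, where $0\le n\le N+1$.
\end{thm}

\begin{proof}
The noise is a centered atom of the levels $N$ and $N+1$, and $\|\Xi_\nu\|_p\lesssim\ell_N^{-D/2}$. So the case $i=0$ follows from Lemma~\ref{lem:average}.

Let $i\ge1$, and assume the claim for all pairs that precede $(i,m)$. We omit the superscripts $i,m$ and put $\varrho:=\varrho(i,m)$. By \eqref{eq:terms}, \eqref{eq:count} and Lemma~\ref{lem:exp}, $\Delta_k\in\cO(\varrho)$.

Let $q:=\lfloor-\varrho\rfloor$ and $\fL:=\fL_q$, so that the sum defining $\fL$ runs over the relevant $a$. If $m\ge1$, then $q<s$ by \eqref{eq:subcrit}. If $m=0$, then $\fL$ is the expectation for $\varrho\le0$ and zero otherwise. We have $\sF_n=\sF_{N+1}+\sum_{k=n}^N\Delta_k$ and $\fL\sF_0=\fL\sF_{N+1}+\sum_{k=0}^N\fL\Delta_k$. Together with \eqref{eq:ren} and $\fL\sF_{N+1}=\sum_{|a|\le q}f_\nu^{i,m,a}\sD^a$, this gives
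\begin{equation}\label{eq:key}
 \sF_n=\sum_{|a|\le q}\frac{(-1)^{|a|}}{a!}\,\mathfrak f_\nu^{i,m,a}\sD^a
 +\sum_{|a|>q}f_\nu^{i,m,a}\sD^a
 -\sum_{k<n}\fL\Delta_k+\sum_{k=n}^N(1-\fL)\Delta_k .
\end{equation}

In each of the first three sums, the coefficient of $\sD^a$ is $\lesssim\ell_n^{\varrho+|a|-\eta}$. In the first sum this holds because $\varrho+|a|\le0$. In the second it follows, for small $\eta$, from $\varrho+|a|>0$, $[\nu]\lesssim\ell_n$ and Assumption~\ref{ass:force}. In the third, Lemma~\ref{lem:taylor}~(A) bounds the coefficient by $\sum_{k<n}\ell_k^{\varrho+|a|-\eta}$, and the exponent is negative. Since $\ell_n^{|a|}\sD^a$ is a monomial of cost one, these three sums are in $\cO(\varrho)$.

For the last sum, we claim that there is $c>0$ such that for $n\le k\le N$
\begin{equation}\label{eq:tail}
 (1-\fL)\Delta_k\text{ has an expansion of level $n$ with cost }\lesssim(\ell_k/\ell_n)^{c-\varrho}\,\ell_k^{\varrho-\eta}.
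\end{equation}
For $k=n$ this follows from Lemma~\ref{lem:taylor}~(A). If $\varrho>0$, then $\fL=0$, and Lemma~\ref{lem:exp}~(A) gives the claim with $c=\varrho$. Otherwise write
\[
 (1-\fL)\Delta_k=(\Delta_k-\bE\Delta_k)+(\bE\Delta_k-\fL\Delta_k).
\]
By Lemma~\ref{lem:average}, the first term gains the power $D/2$ of $\ell_k/\ell_n$. The second term vanishes if $m=0$. If $m\ge1$, it gains the power $s\wedge(q+1)$ by Lemma~\ref{lem:taylor}~(B). Both powers exceed $-\varrho$, by \eqref{eq:subcrit} and the choice of $q$. This proves \eqref{eq:tail}. For $\eta<c$, the sum of these costs over $k\ge n$ is $\lesssim\ell_n^{\varrho-\eta}$.
\end{proof}

\section{Probabilistic analysis}\label{sec:prob}

Fix an integer $I\ge i_\flat+i_\tr m_\flat$ with $\varrho(I+1,0)>0$. The \emph{enhanced noise} is the family of all $\sF_{\nu,n}^{i,m}$ with $i\le I$. Its size is
\[
 \|\sF_\nu\|_J:=\sum_{i\le I}\sum_m\sum_{n\le N+1}\ell_n^{\,\varepsilon-\varrho(i,m)}\,|\sF_{\nu,n}^{i,m}|_{n,J}.
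\]
We say that functions $\phi_\nu$ on $\bT$ \emph{converge strongly} to $\phi_0$ if
\begin{equation}\label{eq:strong}
 \phi_\nu\to\phi_0\ \text{ in }\sC^\beta(\bT)\qquad\text{and}\qquad
 \ell_N^{-\beta}\max_{|a|<\sigma}\|\partial_N^a\phi_\nu\|_\infty\to0 .
\end{equation}

\begin{thm}\label{thm:prob}
There are random operators $\sF_{0,n}^{i,m}$, $n\ge0$, and a stationary process $\Phi_0^\tr$ that are measurable functions of $\Xi_0$. These functions are determined by the $\mathfrak f_0^{i,m,a}$. The output of $\sF_{0,n}^{i,m}$ before time $t$ depends only on $\Xi_0$ before time $t$. For a suitable coupling, almost surely as $\nu\searrow0$:
\begin{enumerate}[label=(\Alph*)]
\item $\sF_{\nu,n}^{i,m}\to\sF_{0,n}^{i,m}$ in $\sL_n^m$ for all $n,m$ and $i\le I$;
\item $\|\sF_\nu\|_J\to\|\sF_0\|_J<\infty$ for every $J$ with rational endpoints;
\item $\phi_\nu^\reg$ converges strongly to $\phi_0^\reg$;
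\item $\Phi_\nu^\tr\to\Phi_0^\tr$ in $\sC^\alpha(\bH)$.
\end{enumerate}
\end{thm}

In the proof, $\|\sF_0\|_J$ always refers to $\nu=0$. The proof occupies the rest of this section.

\subsection{Coupling}

Representing convergence in law by a coupling is the strategy of \cite{HairerShen,Duch}. We use the following form of Skorokhod's theorem \cite[Theorem 1.10.4 and Addendum 1.10.5]{VW}.
\begin{itemize}
\item[(S)] Let $Y_\nu$, $\nu\in[0,1]$, be Borel maps from probability spaces $\Omega_\nu$ to a metric space. Suppose that $Y_0$ has separable range and that $Y_\nu\to Y_0$ in law. Then there are a probability space $\Omega$ and measure-preserving maps $\pi_\nu:\Omega\to\Omega_\nu$ such that $Y_\nu\circ\pi_\nu\to Y_0\circ\pi_0$ almost surely as $\nu\searrow0$.
\end{itemize}

\begin{lem}\label{lem:clt}
$(\Xi_\nu,\phi_\nu^\reg)\to(\Xi_0,\phi_0^\reg)$ in law in $H^{-d-1}_{\rm loc}(\bH)\times\sC^\beta(\bT)$.
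\end{lem}

\begin{proof}
The covariance of $\Xi_\nu$ is bounded in $L^1(\bH)$, its support shrinks to the origin, and its integral tends to $1$. So the variance of $\langle\Xi_\nu,\psi\rangle$ is $\lesssim\|\psi\|_{L^2}^2$ and tends to $\|\psi\|^2_{L^2}$. The first fact bounds the second moment of $\Xi_\nu$ in $H^{-k}_{\rm loc}$ for $k>(d+1)/2$, which gives tightness.

We identify the limit with \cite[Theorem 2.7]{CS}. It says that a sum of $K$ centered variables, with total variance one, $L^3$ norms at most $\vartheta$ and a dependency graph of bounded degree, is within $O(K\vartheta^3)$ of the standard normal law in Kolmogorov distance. Splitting $\langle\Xi_\nu,\psi\rangle$ over the cells of level $N$ gives $K\lesssim\ell_N^{-D}$ and $\vartheta\lesssim\ell_N^{D/2}$. Hence $\Xi_\nu\to\Xi_0$ in law. Joint convergence follows from tightness and Assumption~\ref{ass:init}.
\end{proof}

By (S), we may assume for now that this convergence holds almost surely.

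\subsection{Moment bounds and convergence}

\begin{lem}\label{lem:moments}
For all $i,m,J,p$ and $\eta>0$ we have $\||\sF_n^{i,m}|_{n,J}\|_p\lesssim\ell_n^{\varrho(i,m)-\eta}$, where $n\le N+1$. Moreover, the last quantity in \eqref{eq:strong} tends to zero in probability for $\phi_\nu=\phi_\nu^\reg$.
\end{lem}

\begin{proof}
For $n<N$, combine Theorem~\ref{thm:bounds} with Lemma~\ref{lem:exp}~(C) for large $p$. For $n=N+1$ and $i\ge1$, the operator is deterministic and its coefficients were bounded below \eqref{eq:key}. For the noise, we apply Morrey's inequality in each cell of level $N$ and sum the $p$-th powers. This gives $\|\sup_{J\times\bT}|\Xi_\nu|\|_p\lesssim\ell_N^{-D/2-D/p}$ for $p>d+1$. The case $n=N$ follows by induction on $(i,m)$ from \eqref{eq:terms}, \eqref{eq:count} and Lemma~\ref{lem:path}~(C).

In the same way, Morrey's inequality gives $\|\sup_\bT|\partial_N^a\phi_\nu^\reg|\|_p\lesssim\ell_N^{-\dim\phi-d/p}$ for $|a|<\sigma$. Take $p>d/\varepsilon$.
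\end{proof}

\begin{lem}\label{lem:conv}
For fixed $i,m,n$ the operators $\sF^{i,m}_{\nu,n}$ converge in $L^p(\Omega;\sL_n^m)$ for every $p<\infty$. Their limits have the measurability properties stated in Theorem~\ref{thm:prob}.
\end{lem}

\begin{proof}
We use induction on $(i,m)$. For $i=0$ the claim follows from the coupling, the embedding of $H^{-d-1}_{\rm loc}(\bH)$ into $\sL_n^0$ for large $r$, and Lemma~\ref{lem:moments}.

Let $i\ge1$. By the induction hypothesis and Lemma~\ref{lem:path}, each $\Delta_{\nu,k}$ converges in $L^p(\Omega;\sL^m_k)$. Its limit $\Delta_{0,k}$ is given by \eqref{eq:terms} with $\nu=0$.

Fix $k$ and arguments $\varphi_j$ that are bounded together with all derivatives. The functions $(\bE\Delta_{\nu,k})(\varphi_1,\dots,\varphi_m)$ converge as distributions. Their expansions show that they are bounded in $C^1$, so they converge pointwise. The truncation error in Lemma~\ref{lem:taylor}~(A) is uniform in $\nu$. Hence $c_a(\Delta_{\nu,k})$ converges for relevant $a$. Its limit is determined by $\bE\Delta_{0,k}$, and we use it to define $\fL\Delta_{0,k}$.

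So every term of \eqref{eq:key} converges, and the irrelevant coefficients tend to zero. By \eqref{eq:tail} and Lemma~\ref{lem:exp}~(C), the $k$-th term of the last sum is at most $C_n\ell_k^{c-\eta}$ in each seminorm of $L^p(\Omega;\sL_n^m)$, uniformly in $\nu$. By dominated convergence, $\sF_{\nu,n}$ converges to
\[
 \sF_{0,n}=\sum_{|a|\le q}\frac{(-1)^{|a|}}{a!}\,\mathfrak f_0^{i,m,a}\sD^a-\sum_{k<n}\fL\Delta_{0,k}+\sum_{k\ge n}(1-\fL)\Delta_{0,k}.
\]
This recursive formula involves only $\Xi_0$ and the $\mathfrak f_0^{i,m,a}$, and all operations in it are causal.
\end{proof}

\subsection{Rough part of the solution}

Define $\Phi_0^\tr:=(G-G_1)*\sum_{i\le i_\tr}\lambda^i\sF^{i,0}_{0,0}$. By Lemma~\ref{lem:conv}, $\Phi_\nu^\tr\to\Phi_0^\tr$ in probability as distributions. In particular, $\Phi_0^\tr$ is stationary.

\begin{lem}\label{lem:rough}
$\Phi_\nu^\tr\to\Phi_0^\tr$ in probability in $\sC^\alpha(\bH)$.
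\end{lem}

\begin{proof}
It suffices to prove tightness. Put $U_n[\varphi]:=\varphi+\sum_{k=n}^N\Gamma_k*\sF_n[\varphi]$. Then $U_{N+1}$ is the identity, and by \eqref{eq:rec}
\[
 U_n[\varphi]=U_{n+1}\big[\varphi+\Gamma_n*\sF_n[\varphi]\big].
\]
We claim that $U_n^{i,m}-U_{n+1}^{i,m}\in\cO(\varrho(i,m)+\sigma)$, with expansions that have no outer derivatives. This difference consists of terms \eqref{eq:terms} with $\sF^{j,k}_{n+1}$ replaced by $U^{j,k}_{n+1}$, where $k\ge1$. If $j=0$, then $U^{j,k}_{n+1}$ is the identity or zero, and $\varrho(0,1)+\sigma=0$. If $j\ge1$, then $(j,k)$ precedes $(i,m)$ and $\varrho(j,k)+\sigma>0$. Summing the increments over the finer levels then gives $U_{n+1}^{j,k}\in\cO(\varrho(j,k)+\sigma)$, again without outer derivatives. The claim follows by induction from Lemma~\ref{lem:exp} and \eqref{eq:count}.

We have $\Phi_\nu^\tr=\sum_{i\le i_\tr}\lambda^iU_0^{i,0}$ and $\varrho(i,0)+\sigma\ge-\dim\Phi$. So $\Phi_\nu^\tr=\sum_{n\le N}Y_n$, where $Y_n$ is an integral of atoms of level $n$ with cost $\lesssim\ell_n^{-\dim\Phi-\eta}$. Apply Lemma~\ref{lem:moment} to the kernel of the Littlewood--Paley block $\Pi_j$ on $\bT$, viewed as a measure on a time slice. Since $0<\dim\Phi<d/2$, for small $\eta$ we get
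\[
 \|\Pi_j(\Phi_\nu^\tr-\bE\Phi_\nu^\tr)(x)\|_p\lesssim\sum_n\ell_n^{-\dim\Phi-\eta}\,(1\wedge2^j\ell_n)^{d/2}\lesssim2^{j(\dim\Phi+\eta)} .
\]
The constant $\bE\Phi_\nu^\tr$ is bounded by \eqref{eq:ren}. By the Besov embedding, $\Phi_\nu^\tr$ has bounded moments in $L^p_{\rm loc}(\bR,\sC^{\alpha'}(\bT))$ for all $p<\infty$ and $\alpha'<-\dim\Phi$.

This space embeds compactly in $\sC^\alpha(\bH)$ if $\alpha+\sigma/p<\alpha'<0$. Indeed, H\"older's inequality in time gives $\|\mathcal K_\mu f\|_\infty\lesssim[\mu]^{\alpha'-\sigma/p}\|f\|_{L^p(\bR,\sC^{\alpha'})}$, so small $\mu$ contribute uniformly little. For $\mu$ bounded below, the Arzel\`a--Ascoli theorem applies to $\mathcal K_\mu(\zeta f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Lemmas~\ref{lem:moments}, \ref{lem:conv} and \ref{lem:rough} give (A), (C) and (D) in probability. They also give (B) in $L^1(\Omega)$, because the $n$-th term of $\|\sF_\nu\|_J$ has expectation $\lesssim\ell_n^{\varepsilon/2}$. Let $Y_\nu$ be the list of the countably many quantities in (A)--(D), with the entries in (A) set to zero for $n\ge N$. Then $Y_\nu\to Y_0$ in law in a metrizable product space. By Remark~\ref{rem:measurable}, $Y_0$ has separable range outside a null set. A second application of (S) gives the required coupling.
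\end{proof}

\section{Deterministic analysis}\label{sec:det}

From now on we fix an outcome for which Theorem~\ref{thm:prob} (A)--(D) hold. Put $\check f_\nu:=(\fQ G_1)*f_\nu^\tr$. The kernel $\fQ G_1=\chi'(t)G$ is smooth, is supported in $1\le t\le2$, and has integrable derivatives. Since $\fQ\Phi^\tr_\nu=f_\nu^\tr-\check f_\nu$, the difference $u=\Phi_\nu-\Phi_\nu^\tr$ has to solve
\begin{equation}\label{eq:u}
 \fQ u=F_\nu[u+\Phi_\nu^\tr]-f_\nu^\tr+\check f_\nu
\end{equation}
in the mild sense, with $u(0)=\phi_\nu^\reg$. Let $P_t:=\exp(-t(-\Delta)^{\sigma/2})$.

\begin{lem}\label{lem:classical}
Let $\nu>0$ and $k:=\lceil\sigma\rceil-1$. For initial data in $C^k(\bT)$, Eq.~\eqref{eq:u} has a unique maximal solution that is continuous with values in $C^k(\bT)$. Theorem~\ref{thm:main}~(A) holds with the solution $\breve\Phi_\nu$ started from $\phi_\nu^\reg$ and its life time $\breve T_\nu$.
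\end{lem}

\begin{proof}
Take $\varepsilon$ so small that $k<\gamma$, so that $\cC^\gamma\subset C^k$. For $t\le1$ the operator $P_t$ maps $C(\bT)$ to $\cC^\gamma(\bT)$ with norm $O(t^{-\gamma/\sigma})$, which is integrable. As $f^\tr_\nu$ is continuous and stationary, $\Phi^\tr_\nu$ is stationary and belongs to $C(\bR,\cC^\gamma)$. The right side of \eqref{eq:u} is Lipschitz from bounded subsets of $C^k$ to $C(\bT)$. Picard iteration therefore gives a unique maximal solution, whose $C^k$ norm tends to infinity at a finite life time. For smooth initial data, Duhamel's formula shows that it is continuous in $\cC^\gamma$. The construction is causal, so $\breve T_\nu$ is a stopping time.
\end{proof}

\subsection{Da Prato--Debussche trick}

For $\nu\ge0$ put $\Psi_n:=\sum_{k<n}\Gamma_k*f^\tr_\nu$. Let $\hF_n[\varphi]$ be the part of order at most $\lambda^I$ of the series
\begin{equation}\label{eq:shift}
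 \sF_n[\varphi+\Psi_n]-f_\nu^\tr .
\end{equation}
By the choice of $I$, Eq.~\eqref{eq:u} reads $\fQ u=\hF_{N+1}[u]+\check f_\nu$. Define the truncation error
\[
 E_n[\varphi]:=\hF_{n+1}\big[\varphi+\Gamma_n*\hF_n[\varphi]\big]-\hF_n[\varphi],\qquad n\le N.
\]

\begin{lem}\label{lem:dpd}
There are $\kappa\in(0,1/3)$ and an integer $t_\flat\ge1$ with the following property. Let $t_*>0$ be rational and $R>\|\sF_0\|_{(-t_\flat,t_*)}$. Let $\nu$ be zero or small enough, and suppose that $\|\varphi\|_n,\|\zeta\|_n\le K\ell_n^\beta$ at all times before $t_*$. Then, on $(-1,t_*)$,
\begin{gather}
 \hF_n[\varphi]\prec_nC\mu_n^{3\kappa-1},\qquad
 \hF_n[\varphi+\zeta]-\hF_n[\varphi]\prec_nC\mu_n^{3\kappa-1}\|\zeta\|_n,\label{eq:hat}\\
 E_n[\varphi]\prec_nC\mu_n^{3\kappa},\label{eq:error}
\end{gather}
where $C$ depends only on $R$ and $K$. For fixed $n$, the coefficients of $\hF_n$ converge in $\sL_n^m$ as $\nu\searrow0$.
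\end{lem}

\begin{proof}
For fixed $n$, the coefficients of $\hF_n$ and $E_n$ are continuous functions of finitely many components of the enhanced noise. This gives the convergence and reduces the bounds to the case $\nu>0$ with $\|\sF_\nu\|_{(-t_\flat,t_*)}<R$. Each of the finitely many steps below looks a bounded time into the past, which determines $t_\flat$. The letter $c$ denotes constants independent of $\varepsilon$.

Let $f^i:=F_{\nu,1}^{i,0}$ and $\Psi_n^i:=\sum_{k<n}\Gamma_k*f^i$. By \eqref{eq:semigroup},
\begin{equation}\label{eq:stationary}
 f_\nu^\tr=\sF_n[\Psi_n]\mod\lambda^{i_\tr+1}\qquad\text{for every level }n.
\end{equation}
We show by induction on $i\le i_\tr$ that $\|\Psi_n^i\|_n\le C\ell_n^{\varrho(i,0)+\sigma-c\varepsilon}$. The coefficient of $\lambda^i$ on the right of \eqref{eq:stationary} contains only $\Psi_n^j$ with $j<i$. So \eqref{eq:count} gives $f^i\prec_nC\ell_n^{\varrho(i,0)-c\varepsilon}$ for every $n$. By Lemma~\ref{lem:path}, $\|\Gamma_k*f^i\|_n\le C\ell_k^{\varrho(i,0)+\sigma-c\varepsilon}$ for $k<n$. The exponent is negative, and summation over $k<n$ completes the step.

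It now follows from \eqref{eq:count} and Lemma~\ref{lem:path}~(C) that the $(i,m)$ coefficients of $\hF_n$ and $E_n$ have norm at most $C\ell_n^{\varrho(i,m)-c\varepsilon}$. Evaluated at $\varphi$, they are $\prec_nC\ell_n^{\varrho(i,m)-m\dim\phi-c\varepsilon}$. It remains to see which pairs occur.

In $\hF_n$, the terms with $i=0$ vanish, and by \eqref{eq:stationary} so do those with $m=0$ and $i\le i_\tr$. All others satisfy $\varrho(i,m)-m\dim\phi>-\sigma$. For $m=0$ this is the definition of $i_\tr$. For $i,m\ge1$ it follows from $\dim\phi\le\dim\Phi$ and $\dim\phi<\dim\lambda$.

Since $\Psi_{n+1}=\Psi_n+\Gamma_n*f_\nu^\tr$, the series \eqref{eq:shift} again satisfy the recursion \eqref{eq:rec}. Hence $E_n$ contains only terms with $i>I$, and for these $\varrho(i,m)-m\dim\phi\ge\varrho(I+1,0)>0$.

Only finitely many pairs $(i,m)$ occur, so the bounds hold for small $\varepsilon$ and $\kappa$. For the second bound in \eqref{eq:hat}, expand by multi-linearity and use $\ell_n^{(m-1)\beta}\le\ell_n^{m\beta}$.
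\end{proof}

\subsection{Local solution theory}

\begin{thm}\label{thm:local}
For every $R$ there is $\tau(R)>0$ with the following property. Let $0\le t_0<t_*$ with $t_*$ rational, and let $\phi_\nu\in C^{\lceil\sigma\rceil-1}(\bT)$ converge strongly to $\phi_0$. Suppose that $\|\sF_0\|_{(-t_\flat,t_*)}<R$ and $\|\phi_0\|_{\sC^\beta}<R$, and put $t_1:=(t_0+\tau(R))\wedge t_*$.

Then, for small $\nu$, the solution $u_\nu$ of \eqref{eq:u} with $u_\nu(t_0)=\phi_\nu$ exists on $[t_0,t_1)$. Uniformly on this interval, $u_\nu(t)$ converges strongly to $u_0(t)$, where $u_0$ is bounded and continuous in $\sC^\beta(\bT)$. The limit is a Borel function of $\phi_0$ and of the operators $\sF^{i,m}_{0,n}$ before time $t_*$.
\end{thm}

\begin{proof}
Shift time so that $t_0=0$. We take $\tau=\mu_{n_0}$, with $n_0$ to be chosen, and consider only times $t<t_1$ and levels $n\ge n_0$. This restriction in time is consistent because all operators are causal. Let $\nu$ be zero or small. Constants depend on $R$ but not on $n_0$.

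\emph{Step 1: cutoff near the initial time.} Let $h(t):=P_t\phi_\nu+\int_0^tP_{t-t'}\check f_\nu(t')\,\rd t'$. All derivatives of $\check f_\nu$ are bounded and converge as $\nu\searrow0$. Hence $h$ converges uniformly in $\sC^\beta$, and the smoothing estimate for $P_t$ gives $\|\partial^bh(t)\|_\infty\lesssim[t]^{\beta-[b]}$. With $\theta_n(t):=\chi(t/\mu_n)$ it follows that $\|\theta_nh\|_n\lesssim\ell_n^\beta$. For fixed $n$, the function $\theta_nh$ converges in this norm. By \eqref{eq:strong} we also have
\begin{equation}\label{eq:hmicro}
 \ell_N^{-\beta}\sup_{t}\max_{|a|<\sigma}\|\partial_N^ah(t)\|_\infty\to0 .
\end{equation}
Define
\[
 \tF_n[v]:=\theta_n\hF_n[\theta_nh+v]\quad(n\le N),\qquad
 \tF_{N+1}[v]:=1_{t>0}\,\hF_{N+1}[h+v].
\]
These functionals vanish for $t<0$. They satisfy \eqref{eq:hat} whenever the arguments are bounded in $\|\cdot\|_n$. At level $N+1$ this uses \eqref{eq:hmicro} and the fact that $\hF_{N+1}$ acts pointwise in time.

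Put $w_n(t):=1_{t>0}(t+\mu_n)^{\kappa-1}$. We claim that, for $\|v\|_n\lesssim1$,
\begin{equation}\label{eq:defect}
 \tF_{n+1}\big[v+\Gamma_n*\tF_n[v]\big]-\tF_n[v]\prec_nC\mu_n^{2\kappa}w_n .
\end{equation}
By finite memory, the left side equals $E_n[\theta_nh+v]$ for $t>(r+4)\mu_n$. There we use \eqref{eq:error} and $w_n\gtrsim1$. For $t\le2(r+4)\mu_n$ we bound the two terms separately by \eqref{eq:hat}. This is allowed because $\|\Gamma_n*\tF_n[v]\|_n\lesssim\mu_n^{3\kappa}$ by Lemma~\ref{lem:path}~(B). For such $t>0$ we have $\mu_n^{3\kappa-1}\lesssim\mu_n^{2\kappa}w_n(t)$. The cutoff $\chi(t/((r+4)\mu_n))$ joins the two regions and proves \eqref{eq:defect}.

\emph{Step 2: contraction.} Let $\mathscr X_\nu$ be the Banach space of sequences $\mathbf x=(y_n,g_n)_{n_0\le n\le N}$ of the following kind. Each $y_n$ is a periodic function with continuous inner derivatives that vanishes for $t\le0$, and each $g_n$ is a periodic distribution. The norm $\|\mathbf x\|$ is the least $C$ such that
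\[
 \|y_n\|_n\le C\mu_n^\kappa\quad\text{and}\quad g_n\prec_nC\mu_n^\kappa w_n\qquad\text{for all }n.
\]
Put $v_n:=\sum_{n_0\le k<n}y_k$ and $Z_n:=\sum_{n\le k\le N}g_k$. Define $S_\nu\mathbf x=(y_n',g_n')$ by
\begin{equation}\label{eq:system}
 y_n':=\Gamma_n*\big(\tF_n[v_n]+Z_n\big),\qquad
 g_n':=\tF_{n+1}[v_n+y_n']-\tF_n[v_n].
\end{equation}
Let $\|\mathbf x\|\le1$. By Lemma~\ref{lem:path}~(A), $\|v_n\|_n\lesssim1$ and $Z_n\prec_nC\mu_n^\kappa w_N$.

We have $\gamma_n*w_N\lesssim\mu_nw_n$. For $n<N$ this follows by integrating $t^{\kappa-1}$ over an interval of length $2\mu_n$. For $n=N$ it holds because $w_N$ varies by a bounded factor on such intervals in $t>0$. Also $w_n(t')\lesssim w_n(t)$ for $t-r\mu_n\le t'\le t$. So Lemma~\ref{lem:path}~(B) gives
\[
 \|\Gamma_n*Z_n\|_n\lesssim\mu_n^{1+\kappa}w_n\le\mu_n^{2\kappa},
\]
and therefore $\|y_n'\|_n\lesssim\mu_n^{2\kappa}$. By the second bound in \eqref{eq:hat}, $g_n'$ differs from the left side of \eqref{eq:defect}, taken at $v=v_n$, by a term $\prec_nC\mu_n^{3\kappa-1}\mu_n^{1+\kappa}w_n$. Hence $g_n'\prec_nC\mu_n^{2\kappa}w_n$. We have shown that
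\begin{equation}\label{eq:gain}
 \text{the $n$-th component of $S_\nu\mathbf x$ has norm at most $C\mu_n^\kappa$ when $\|\mathbf x\|\le1$.}
\end{equation}

The map $S_\nu$ is a polynomial whose degree is bounded independently of $\nu$ and $n_0$. For such a map, a bound on the unit ball implies a Lipschitz bound of the same order there: separate the homogeneous parts by interpolation, then polarize. So we can choose $n_0=n_0(R)$ such that $S_\nu$ maps the unit ball to itself with Lipschitz constant $1/2$. Let $\mathbf x_\nu$ be the fixed point, and put $u_\nu:=h+\sum_ny_n$.

\emph{Step 3: identification.} Let $\nu>0$. At the fixed point, the second equation in \eqref{eq:system} says that $f:=\tF_n[v_n]+Z_n$ does not depend on $n\le N+1$. Taking $n=N+1$ gives $f=1_{t>0}\hF_{N+1}[u_\nu]$. The first equation gives $\sum_ny_n=(G-G_\tau)*f$, and this equals $G*f$ for $t<\tau$. So $u_\nu$ is the solution of \eqref{eq:u} from Lemma~\ref{lem:classical}. The second condition in \eqref{eq:strong} follows from \eqref{eq:hmicro}, $\|v_{N+1}\|_{N+1}\lesssim1$ and $\beta<0$.

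\emph{Step 4: convergence.} Fix $n_1\ge n_0$, and let $\mathbf x'$ be $\mathbf x_0$ with the components $n>n_1$ set to zero. By \eqref{eq:gain}, $\|\mathbf x'-\mathbf x_0\|\lesssim\mu_{n_1}^\kappa$. For small $\nu$, the sequence $\mathbf x'$ also lies in the unit ball of $\mathscr X_\nu$.

The components $n>n_1$ of $S_\nu\mathbf x'$ are $O(\mu_{n_1}^\kappa)$ by \eqref{eq:gain}. The finitely many others converge to those of $S_0\mathbf x'$, by Lemma~\ref{lem:dpd} and Step~1. Moreover, $S_0\mathbf x'$ is within $O(\mu_{n_1}^\kappa)$ of $\mathbf x'$. Therefore
\[
 \limsup_{\nu\searrow0}\|\mathbf x_\nu-\mathbf x'\|\le2\limsup_{\nu\searrow0}\|S_\nu\mathbf x'-\mathbf x'\|\lesssim\mu_{n_1}^\kappa .
\]
Since $n_1$ is arbitrary, $\sum_ny_n$ converges uniformly as $\nu\searrow0$. So $u_\nu\to u_0$ uniformly in $\sC^\beta$. Finally, $\mathbf x_0$ is the limit of the iterates $S_0^j(0)$, which gives the Borel dependence on the data.
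\end{proof}

\subsection{Construction of maximal solution}\label{sec:maximal}

We prove Theorem~\ref{thm:main}~(D) and (E). Fix a rational $t_*>0$ and put $t_0:=0$. Suppose that $\breve\Phi_\nu(t_j)$ converges strongly to some $\breve\Phi_0(t_j)$, as it does for $j=0$. Let $R_j$ be the least integer larger than $\|\sF_0\|_{(-t_\flat,t_*)}$ and $\|\breve\Phi_0(t_j)\|_{\sC^\beta}$. Let $t_{j+1}$ be the midpoint between $t_j$ and $(t_j+\tau(R_j))\wedge t_*$. By Theorem~\ref{thm:local}, for small $\nu$ the solution $\breve\Phi_\nu$ extends beyond $t_{j+1}$, and it converges strongly, uniformly on $[t_j,t_{j+1}]$.

This defines $\breve\Phi_0$ on $[0,T_*)$, where $T_*:=\lim_jt_j\le t_*$, and proves the assertion of (E) for $T<T_*$. By construction, $(T_*,\breve\Phi_0)$ is a Borel function of $\phi_0^\reg$ and of the operators $\sF_{0,n}^{i,m}$ before time $t_*$.

Suppose that $T_*<t_*$. Then $\tau(R_j)\to0$, so $\|\breve\Phi_0(t_j)\|_{\sC^\beta}\to\infty$. If the norm stayed below some $R\ge R_0$ along another sequence of times increasing to $T_*$, we could apply Theorem~\ref{thm:local} at one of these times within $\tau(R)$ of $T_*$. Then $\breve\Phi_0$ would be bounded near $T_*$, which is a contradiction. Hence $\|\breve\Phi_0(t)\|_{\sC^\beta}\to\infty$ as $t\nearrow T_*$.

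The functions obtained for different $t_*$ are limits of the same family, so they agree on their common domain. The blow-up property then shows that $T_*=\breve T_0\wedge t_*$ for a single $\breve T_0\in(0,\infty]$. By Theorem~\ref{thm:prob}, the event $\{\breve T_0<t_*\}$ is determined by $\phi_0^\reg$ and the noise before time $t_*$. Thus $\breve T_0$ is a stopping time for the usual augmentation of the filtration they generate.

By the same theorem, $(\breve T_0,\breve\Phi_0)$ is a measurable function of $(\Xi_0,\phi_0^\reg)$ that is determined by the $\mathfrak f_0^{i,m,a}$. The pair is characterized by convergence and blow-up, so it does not depend on the auxiliary choices of $i_\flat$, $m_\flat$, $I$ and $r$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section*{List of symbols}

\begin{center}
\begin{tabular}{lll}\hline
Symbol & Meaning & Section\\\hline
$\varrho(i,m)$, $i_\tr$, $\Phi^\tr_\nu$ & power counting and rough part of the solution & 1\\
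$\mu_n$, $\ell_n$, $B_n$, $N$ & dyadic scales, boxes, microscopic level & 4\\
$\Gamma_n$, $\gamma_n$ & pieces of the heat kernel and their majorants & 4\\
$\|\cdot\|_n$, $\prec_n$, $|\cdot|_{n,J}$, $\sL^m_n$ & pathwise bounds and spaces of operators & 5.1\\
$\cost_p$, $\cO(\rho)$ & size of an expansion & 5.2\\
$c_a$, $\fL_q$, $\sD^a$ & local part of the mean & 6.2\\
$\sF_n$, $\Delta_n$ & effective force and its increments & 7.1\\
$\hF_n$, $E_n$, $\tF_n$ & shifted force, truncation error, force with time cutoff & 9\\\hline
\end{tabular}
\end{center}

\end{document}
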